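\documentclass[prd,aps,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Analytical self-force results for eccentric inclined orbits around a Kerr black hole: redshift invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-force correction to the Detweiler-Barack-Sago redshift of a particle orbiting a Kerr black hole is known analytically only for equatorial orbits, where it has been expanded up to the 8.5 post-Newtonian (PN) order.
We extend it to eccentric orbits of arbitrary inclination.
Through first order in the black hole spin we express the inclined redshift, at all PN orders and for any eccentricity, in terms of the equatorial one and three geodesic quadratures. The known 8.5PN linear-in-spin results thus carry over to generic orbits.
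The formula contains a new term, caused by the precession of the black hole's spin, which starts at the 1PN order and survives when the spin tends to zero.
At second order in the spin, one further function fixes the dependence on the inclination.
We also compute the complete dependence on the inclination through the 3.5PN order, exactly in eccentricity and spin.
The zero-spin limit is checked against black hole perturbation theory, and the equatorial limit against known self-force coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Inspirals of stellar-mass compact objects into massive rotating black holes are among the main targets of the space-based detector LISA. Their orbits are expected to be both eccentric and inclined. They are modelled within the gravitational self-force (GSF) approach, where the metric is expanded in the mass ratio around the Kerr solution and regularized on the world line of the small body \cite{BP}.

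The conservative part of the first-order dynamics is encoded in a gauge-invariant function, the redshift. Detweiler defined it for circular orbits in a Schwarzschild spacetime \cite{Det}, and its post-Newtonian (PN) expansion was later obtained to very high order \cite{BD,KOW15}. Circular orbits in a Kerr spacetime were treated numerically in Ref. \cite{SFK} and analytically in Refs. \cite{BDG15,KOW16}. For a general bound orbit the averaged redshift is proportional to the averaged interaction Hamiltonian \cite{Fujita,Lewis}. It is therefore an input for waveform models, as well as a benchmark for PN theory and for the effective-one-body (EOB) formalism \cite{EOB}.

Barack and Sago extended the definition to eccentric orbits \cite{BS}. The resulting Detweiler-Barack-Sago (DBS) function is known through 10PN and $e^{20}$ for a nonrotating black hole \cite{ME}. For equatorial Kerr orbits it was computed numerically in Ref. \cite{vdMS}, and analytically through 8.5PN and second order in the spin, first to order $e^2$ \cite{BDG16} and then, by Bini and Geralico, to order $e^4$ \cite{BG}. Munna removed the expansion in the spin, reaching $e^{16}$ at 6PN and $e^{10}$ at 8PN \cite{Munna}. Comparable masses with aligned spins have been treated at 4PN \cite{TS}. For inclined orbits there are recent numerical computations, in radiation gauges \cite{Nasipak} and in the Lorenz gauge \cite{CDW}, but to our knowledge no analytical result.

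Here we obtain such results. The main one, Eq. \eqref{main}, gives the DBS function for any inclination through first order in the spin, at all PN orders, in terms of the equatorial function. Equations \eqref{final} and \eqref{coeffs} give the whole dependence on the inclination through 3.5PN, including the terms quadratic and cubic in the spin.
We work with the two-body Hamiltonian, as in the PN check of Ref. \cite{BG}, and use two familiar facts. The spin-orbit Hamiltonian depends on the spin only through its projection on the orbital angular momentum, so that aligned-spin data determine it \cite{Antonelli}. Moreover, both vectors precess around their sum \cite{BOC,DS,Tanay}. The first fact suggests that one should simply replace the spin by its projection in the equatorial redshift. We show that, because of the second, this rule fails already at 1PN, and we compute the missing term.

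The small body has mass $m_1$ and no spin. The black hole has mass $m_2$ and spin $\bm S=m_2\bm a$. We set $q=m_1/m_2$, $M=m_1+m_2$ and $\mu=m_1m_2/M$. Unless otherwise stated $G=c=m_2=1$, and the signature is $+2$. The limit $q\to0$ is taken at fixed $a=|\bm a|>0$, before any expansion in $a$. As in Ref. \cite{BG}, a term $u^{n+1}$ in the redshift is of order $n$PN, $u$ being the inverse semi-latus rectum.

\section{Perturbations on a Kerr spacetime}

Consider a bound geodesic with specific energy $E$, axial angular momentum $\ell_z$ and Carter constant $Q$. In Boyer-Lindquist coordinates let $s=1/r$, $\Delta=r^2-2r+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. In terms of Mino time, $d\lambda=d\tau/\Sigma$, the motion obeys \cite{Schmidt,Mino}
\begin{align}
\left(\frac{ds}{d\lambda}\right)^2&={\mathcal R}\equiv A+2s-Cs^2+2Ks^3-a^2Qs^4\,,&
\frac{dt}{d\lambda}&=E\Sigma+\frac{2r}{\Delta}\left[E(r^2+a^2)-a\ell_z\right],\nonumber\\
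\left(\frac{d\theta}{d\lambda}\right)^2&=\Lambda^2-\frac{\ell_z^2}{\sin^2\theta}+a^2A\cos^2\theta\,,&
\frac{d\phi}{d\lambda}&=\frac{\ell_z}{\sin^2\theta}+\frac{a(2Er-a\ell_z)}{\Delta}\,,
\label{geo}
\end{align}
where
\beq
A=E^2-1\,,\qquad \Lambda^2=Q+\ell_z^2\,,\qquad C=\Lambda^2-a^2A\,,\qquad K=\Lambda^2-2aE\ell_z+a^2E^2\,.
\eeq
We parametrize the orbit by $(u,e,x)$, with $s=uw$, $w=1+e\cos\chi$ and $\cos^2\theta_{\rm min}=1-x^2$. The cosine of the inclination $x$ has the sign of $\ell_z$. We abbreviate
\beq
\varepsilon=1-e^2\,,\qquad \alpha=ax\,,\qquad \beta=a^2(1-x^2)\,.
\eeq
With $\ell_z=x\bar\ell$ and $\tilde K=K-ua^2Q$, the turning-point conditions read
\begin{align}
Q&=(1-x^2)(\bar\ell^2-a^2A)\,,& K&=(\bar\ell-\alpha E)^2+\beta\,,\nonumber\\
A&=-\varepsilon u+\varepsilon^2u^3\tilde K\,,& C&=u^{-1}+(4-\varepsilon)u\tilde K+\varepsilon u^2a^2Q\,,
\label{roots}
\end{align}
and
\beq\label{dlambda}
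d\lambda=u^{1/2}\left[1-u^2\tilde K(\varepsilon+2w)+u^3a^2Qw^2\right]^{-1/2}d\chi\,.
\eeq

The radial and polar actions are $j_r=\oint r^2\sqrt{\mathcal R}\,dr/(2\pi\Delta)$ and $j_\theta=\oint(d\theta/d\lambda)\,d\theta/2\pi$. We use the gauge-invariant variables
\beq
\ell=j_\theta+|\ell_z|\,,\qquad \xi=\ell_z/\ell\,,\qquad \zeta=1-\xi^2\,.
\eeq
Expanding the polar integral in $a^2A$ and inverting gives
\beq\label{polar}
\Lambda^2=\ell^2-\frac{a^2A\zeta}{2}+\frac{a^4A^2(5\zeta^2-4\zeta)}{32\ell^2}+O(a^6)\,.
\eeq
The function $j_r(E,\ell,\xi;a)$ determines the radial frequency and the frequency of the nodal precession,
\beq\label{freq}
\Omega_r=\left(\partial_Ej_r\right)^{-1}\,,\qquad
\Omega_n\equiv\Omega_\phi-{\rm sgn}(x)\,\Omega_\theta=-\frac{\Omega_r}{\ell}\,\partial_\xi j_r\,.
\eeq
Let $\Upsilon_r$ and $\Upsilon_\theta$ be the Mino frequencies. Varying $j_\theta$ with respect to $\ell_z$ at fixed $E$ and $\ell$ shows that $\av{\ell_z/\sin^2\theta}_\lambda-{\rm sgn}(x)\Upsilon_\theta=\frac12\partial\Lambda^2/\partial\ell_z$. Hence
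\beq\label{Omegan}
\av{\frac{dt}{d\lambda}}_{\!\lambda}\Omega_n=\av{\frac{a(2Er-a\ell_z)}{\Delta}}_{\!\lambda}+\frac{a^2A\xi}{2\ell}+O(a^4)\,.
\eeq

PN expansions of radial averages follow by the usual method \cite{DS} from
\begin{align}
\frac{\av{s^m}_\lambda}{\Upsilon_r}&=\sum_{k\ge0}\frac{\partial_A^k}{k!}\oint\frac{ds}{2\pi}\,\frac{s^m(2Ks^3-a^2Qs^4)^k}{\sqrt{A+2s-Cs^2}}\,,\nonumber\\
\oint\frac{ds}{2\pi}\frac{s^m}{\sqrt{A+2s-Cs^2}}&=C^{-m-1/2}\int_0^{2\pi}\frac{df}{2\pi}\left(1+\sqrt{1+AC}\,\cos f\right)^m,
\label{moments}
\end{align}
where $\partial_A$ acts at fixed $C,K,Q$. To obtain $j_r$ we take $m=0$ and integrate $\partial j_r/\partial\Lambda^2=-1/(2\Upsilon_r)$ at fixed $E$ and $\ell_z$. The integration constant comes from the residue at $r=\infty$. Eliminating $\Lambda$ with Eq. \eqref{polar} and counting $A=O(\ell^{-2})$, we find $j_r=\sum_n a^nj^{(n)}$, with
\begin{align}
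j^{(0)}&=-\ell+\frac{1+2A}{\sqrt{-A}}+\frac{3(4+5A)}{4\ell}+\frac{35}{4\ell^3}+O(\ell^{-5})\,,\nonumber\\
j^{(1)}&=-\xi E\left[\frac{2+5A}{\ell^2}+\frac{21(2+9A)}{2\ell^4}+\frac{495}{2\ell^6}\right],\nonumber\\
j^{(2)}&=\frac{8(3\xi^2-1)+16(15\xi^2-4)A+5(51\xi^2-13)A^2}{32\ell^3}
+\frac{21\left[5\xi^2-1+(45\xi^2-8)A\right]}{4\ell^5}+\frac{2475(7\xi^2-1)}{32\ell^7}\,,\nonumber\\
j^{(3)}&=\xi\left[\frac{3(1-2\xi^2)A}{\ell^4}+\frac{5(3-7\xi^2)}{2\ell^6}\right],\nonumber\\
j^{(4)}&=\frac{3(1-18\xi^2+25\xi^4)A}{32\ell^5}+\frac{15(1-14\xi^2+21\xi^4)}{64\ell^7}\,.
\label{jr}
\end{align}
The omitted spin-dependent terms are $O(\ell^{-8})$. See also Ref. \cite{Witzany} for PN expansions of the Kerr actions.

\subsection{Detweiler-Barack-Sago redshift function}

Let $z=\av{d\tau/dt}$ be the long-time average of the redshift in the regularized metric $g^{(0)}_{\mu\nu}+q\,h_{\mu\nu}$, and let $U=1/z$. Unlabelled brackets denote averages in coordinate time. We consider nonresonant orbits, for which they are also averages over the invariant torus. At fixed frequencies $(\Omega_r,\Omega_\theta,\Omega_\phi)$ one has \cite{BS,Fujita,Nasipak}
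\beq\label{defdz}
z=z_0+q\,\delta z\,,\qquad U=U_0+q\,\delta U\,,\qquad
\delta z=-\frac12\av{\frac{h_{\mu\nu}u^\mu u^\nu}{u^t}}\,,\qquad \delta U=-U_0^2\,\delta z\,,
\eeq
where $u^\mu$ is the four-velocity. The corrections are functions of the parameters $(u,e,x,a)$ of the geodesic with those frequencies. We write $\delta U_{\rm eq}(u,e,\alpha)$ and $\delta z_{\rm eq}(u,e,\alpha)$ for the equatorial functions with spin $\alpha$, negative $\alpha$ meaning retrograde motion.

The perturbation leaves the mass and the magnitude of the spin of the black hole unchanged. Outside the orbit it carries mass $qE$ and angular momentum $q\ell_z$ along the symmetry axis \cite{Merlin,vdM17}. The GSF solution therefore describes a binary whose \emph{total} angular momentum $\bm J$ lies along the $z$ axis.

\section{Self-force results}

Our main result is
\beq\label{main}
\delta U(u,e,x,a)=\delta U_{\rm eq}(u,e,ax)+(1-x^2)\,u^3\ell^2\,\frac{I_n\,I_t}{I_\tau^2}+O(a^2)\,,
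\eeq
where
\beq\label{quad}
I_\tau=\int_0^\pi\frac{\rho\,d\chi}{w^2}\,,\qquad
I_t=\int_0^\pi\frac{E-2\alpha\ell u^3w^3}{w^2(1-2uw)}\,\rho\,d\chi\,,\qquad
I_n=\int_0^\pi\left[\frac{2Ew-\alpha\ell uw^2}{1-2uw}+\frac{\alpha A}{2u\ell}\right]\rho\,d\chi\,,
\eeq
and $\rho=[1-u^2(\ell-\alpha E)^2(\varepsilon+2w)]^{-1/2}$. Here $E$ and $\ell$ belong to the equatorial geodesic with parameters $(u,e)$ and spin $\alpha=ax$. They follow from Eq. \eqref{roots} with $Q=\beta=0$ and $\bar\ell=\ell$. The integrals are complete elliptic integrals, and no expansion in $u$, $e$ or $x$ has been made.

Write the last term of Eq. \eqref{main} as $(1-x^2)\sum_ie^i\,[{\mathcal A}_i(u)+ax\,{\mathcal B}_i(u)]+O(a^2)$. In the decomposition $\delta U=\sum e^ia^j\,\delta U^{(e^i,a^j)}$ of Ref. \cite{BG} we then have
\beq\label{decomp}
\delta U^{(e^i,a^0)}=\delta U^{(e^i,a^0)}_{\rm eq}+(1-x^2)\,{\mathcal A}_i\,,\qquad
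\delta U^{(e^i,a^1)}=x\,\delta U^{(e^i,a^1)}_{\rm eq}+x(1-x^2)\,{\mathcal B}_i\,.
\eeq
The linear-in-spin redshift of generic orbits is thus known through 8.5PN and $e^4$ from Ref. \cite{BG}, and through 8PN and $e^{10}$ from Ref. \cite{Munna}. Since ${\mathcal A}_i$ and $u^{-1/2}{\mathcal B}_i$ are power series in $u$ with rational coefficients, all logarithmic and transcendental terms at order $a$ are $x$ times their equatorial values.

The derivation rests on two standard properties of the PN two-body problem, which we take as premises.
\begin{enumerate}
\item The conservative dynamics in the center-of-mass frame is generated by a Hamiltonian $H(\bm r,\bm P,\bm S;m_1,m_2)$, which is invariant under rotations and reflections and can be Taylor expanded in $\bm S$.
\item The averaged redshift is $z=\av{\partial H/\partial m_1}$, at fixed canonical variables \cite{BBL,LT,BLT}.
\end{enumerate}
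Tail terms, which are nonlocal in time \cite{DJS}, need no separate treatment. They are $O(q^2)$ in the action, so that one only has to evaluate them on the geodesic through a given phase-space point. This turns them into scalar functions of that point and of $\bm S$. Their nonanalytic dependence on the frequency starts with $\omega^6\ln|\omega|$, and does not affect the low orders in $a$ used here, even for harmonics with $\omega=O(a)$.

\subsection{Precession of the black hole's spin}

Put $\bm P=q\bm p$ and $\bl=\bm r\times\bm p$, and expand
\beq
H=1+qH_0(\bm r,\bm p,\bm a)+q^2H_1(\bm r,\bm p,\bm a)+O(q^3)\,.
\eeq
At fixed $\bm a$, $H_0$ generates Kerr geodesics in some rotationally covariant canonical variables. The full equations of motion follow from the phase-space Lagrangian
\beq
{\mathcal L}=\bm P\cdot\dot{\bm r}-\frac{(\bm S\times\dot{\bm S})_z}{a+S_z}-H\,,
\eeq
whose second term equals $(S_z-a)\dot\phi_S$, with $\phi_S$ the azimuth of $\bm S$. On a quasiperiodic solution, $F=-\av{\mathcal L}$ is stationary under deformations of the torus that keep the frequencies fixed \cite{Percival}. Therefore $z=\partial F/\partial m_1$ at fixed frequencies, $m_2$ and $|\bm S|$.

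Since $\bm J=\bm S+q\bl$ lies along $z$, the spin has a transverse part $\bm S_\perp=-q\bl_\perp$, while $S_z=a+O(q^2)$. With $\bm V=\partial H_0/\partial\bm a$ this gives
\beq\label{F}
F=1+q\av{H_0-\bm p\cdot\dot{\bm r}}+q^2\av{H_1-\bl_\perp\cdot\bm V+\frac{(\bl\times\dot\bl)_z}{2a}}+O(q^3)\,,
\eeq
where $\bm a=a\hat{\bm z}$ in all terms. The first bracket is stationary at the geodesic with the given frequencies, where it equals $z_0$. The $O(q)$ deformation of the torus thus affects $F$ only at $O(q^3)$, and both brackets may be evaluated on that geodesic.

Rotational invariance of $H_0$ implies $\dot\bl=\bm a\times\bm V$, so that $(\bl\times\dot\bl)_z=a\,\bl_\perp\cdot\bm V$. Inserting this in Eq. \eqref{F} and differentiating with respect to $q=m_1$, we obtain
\beq\label{master}
\delta z=2\av{H_1}-\frac1a\av{(\bl\times\dot\bl)_z}\,.
\eeq
This relation is exact in $a$. The argument assumes that the frequencies are good local coordinates on the space of geodesics, and the result extends by continuity to the points where they are not. The first term is what one would find if the spin were a fixed external vector. The second, which we call the recoil term, accounts for its precession and vanishes for equatorial orbits.

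\subsection{Expansion in the spin}

We use the canonical pairs $(r,p_r)$, $(\psi,|\bl|)$ and $(\varpi,\ell_z)$. Here $\varpi$ is the longitude of the ascending node, and $\psi$ is the angle from the node to $\bm n=\bm r/r$. With $\cos\iota=\ell_z/|\bl|$, the components of $\bm a$ along $\bm n$, $\hat\bl\times\bm n$ and $\hat\bl$ are $a(\sin\iota\sin\psi,\,\sin\iota\cos\psi,\,\cos\iota)$. A reflection in the orbital plane leaves $\bm r$, $\bm p$ and the third component unchanged, and reverses the first two. Consequently
\beq\label{form}
H_0+qH_1=f_0+a\ell_zf_1+a^2\left[f_2\cos^2\iota+(f_3+f_4\cos2\psi+f_5\sin2\psi)\sin^2\iota\right]+O(a^3)\,,
\eeq
where the $f_i$ depend on $r$, $p_r$, $|\bl|$ and $q$ only.

The first two terms form an integrable system in which $\psi$ and $\varpi$ are cyclic. On a nonresonant torus, $f_4$ and $f_5$ are removed by a canonical transformation whose generator is $O(a^2)$ and contains only the harmonics $e^{\pm2i\psi}$. The new momentum conjugate to $\psi$ is the action $\ell$. What remains is the radial Hamiltonian
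\beq\label{radial}
f_0+a\xi\ell f_1+a^2\xi^2f_2+a^2\zeta f_3\,.
\eeq
Without its last term, this is the Hamiltonian of equatorial motion with spin $a\xi$.

Let $\tilde\jmath_r(E,\ell,\xi;a,q)$ be the radial action of $H_0+qH_1$ at energy $E$ and fixed $\bm a$. First-order perturbation theory gives $\av{H_1}=-\Omega_r\,\partial_q\tilde\jmath_r$. It is convenient to hold fixed the EOB effective energy $\gamma=E+qA/2$ instead of $E$, and to define ${\mathcal V}$ by
\beq\label{defV}
\delta z=1-E^2+\Omega_r{\mathcal V}\,,\qquad
{\mathcal V}={\mathcal V}_{\rm fix}-\frac{\av{(\bl\times\dot\bl)_z}}{a\Omega_r}\,,\qquad
{\mathcal V}_{\rm fix}=-2\,\partial_q\tilde\jmath_r\big|_\gamma\,.
\eeq
By Eq. \eqref{radial}, ${\mathcal V}_{\rm fix}={\mathcal V}_{\rm eq}(E,\ell;a\xi)+a^2\zeta Z(E,\ell)+O(a^3)$ for some function $Z$, where ${\mathcal V}_{\rm eq}$ is the equatorial ${\mathcal V}$.

For the recoil term, note that $(\bl\times\dot\bl)_z=(|\bl|^2-\ell_z^2)\dot\varpi$ and $\av{\dot\varpi}=\Omega_n$. Hence
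\beq\label{rec}
\av{(\bl\times\dot\bl)_z}=\ell^2\zeta\,\Omega_n+\av{(|\bl|^2-\ell^2)\,\dot\varpi}\,.
\eeq
The factor $|\bl|^2-\ell^2$ starts at $O(a^2)$, where it contains only $e^{\pm2i\psi}$. The factor $\dot\varpi=af_1+O(a^2)$ is independent of $\psi$ at lowest order. The last term of Eq. \eqref{rec} is therefore $O(a^4)$. Using Eq. \eqref{freq}, we conclude that
\beq\label{second}
{\mathcal V}(E,\ell,\xi;a)={\mathcal V}_{\rm eq}(E,\ell;a\xi)+(1-\xi^2)\left[\frac{\ell}{a}\,\partial_\xi j_r+a^2Z(E,\ell)\right]+O(a^3)\,.
\eeq
Through second order in the spin, $Z$ is thus the only quantity not determined by equatorial data and geodesic motion. A computation at one inclination, for instance for polar orbits, fixes all the others.

We can now derive Eq. \eqref{main}. Up to $O(a^2)$ terms, Eqs. \eqref{roots} and \eqref{polar} give $\xi=x$ and $\bar\ell=\ell$. To the same accuracy, ${\mathcal R}$, $dt/d\lambda$ and $d\tau/d\lambda$ contain $a$ only through $a\ell_z=\alpha\ell$. So $E$, $\ell$, $\Omega_r$ and $U_0$ coincide with those of the equatorial geodesic with the same $(u,e)$ and spin $\alpha$, and
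\beq\label{mainz}
\delta z(u,e,x,a)=\delta z_{\rm eq}(u,e,ax)-(1-x^2)\,\ell^2\,\frac{\Omega_n}{a}+O(a^2)\,.
\eeq
Equations \eqref{geo}, \eqref{dlambda} and \eqref{Omegan} give $U_0=I_t/I_\tau$ and $\Omega_n/a=u^3I_n/I_t$, again up to $O(a^2)$. Multiplying Eq. \eqref{mainz} by $-U_0^2$ yields Eq. \eqref{main}.

\subsection{Limit of vanishing spin}

For $\alpha=0$ the integrand of $I_n$ is $2w^3$ times that of $I_t$, so that
\beq\label{limit}
\lim_{a\to0}\delta z=\delta z_{\rm Schw}(u,e)-2(1-x^2)\,\ell^2\av{r^{-3}}\,.
\eeq
The limit depends on the inclination. The reason is that, for any $a\neq0$, the vector $\bl_\perp$ precesses, and the black hole has to carry the compensating spin $-q\bl_\perp$. The size of this spin does not depend on $a$. The Schwarzschild value applies instead when $a\ll q\ell$.

Equation \eqref{limit} can be checked in black hole perturbation theory, without any Hamiltonian. Outside the orbit, the odd-parity dipole perturbation of a Schwarzschild black hole is the Lense-Thirring field of the added angular momentum $\delta\bm J$ \cite{Zerilli}. By Eq. \eqref{defdz}, it contributes $2\,\delta\bm J\cdot\bl\,\av{r^{-3}}$ to $q\,\delta z$. In the Schwarzschild problem $\delta\bm J=q\bl$, whereas in the Kerr problem $\delta\bm J=q\ell_z\hat{\bm z}$. The difference is exactly the last term of Eq. \eqref{limit}.

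As a second check, the Legendre transform of $F$ shows that $E+q\,\delta z/2$ is the specific energy as a function of the actions. Its derivative with respect to $\ell_z$ at fixed $j_r$ and $\ell$ is the nodal frequency. The new term changes this frequency from $2a\av{r^{-3}}$ to $2(a+q\ell_z)\av{r^{-3}}=2J\av{r^{-3}}$, which is the known precession rate about the total angular momentum \cite{BOC,DS}.

\section{PN results}

We now go beyond the linear order in the spin. A term $\ell^{-k}$ in ${\mathcal V}$ contributes to $\delta z$ at order $u^{(k+3)/2}$, so 3.5PN accuracy requires ${\mathcal V}$ through $\ell^{-6}$. Kerr geodesics are separable, and their tori have regular expansions in $u$ and $a$. Each power of the spin therefore enters $\av{H_1}$ at its usual PN order. We need the quadratic terms at next-to-leading order and the cubic terms at leading order. Each coefficient of ${\mathcal V}(E,\ell,\xi;a)$ is gauge invariant, so the two may be computed in different gauges.

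\subsection{Hamiltonians}

For the quadratic terms we use Arnowitt-Deser-Misner coordinates. In this paragraph and in Eqs. \eqref{dj} and \eqref{djpar}, lengths are in units of $M$, momenta and energies are in units of $\mu$, and $O(q^2)$ terms are dropped. At binding energy ${\mathcal E}$, the 1PN orbital Hamiltonian gives \cite{DS}
\begin{align}
p_r^2&=2{\mathcal E}+(1-3q){\mathcal E}^2+2\left[1+(4-q){\mathcal E}\right]s-(\ell^2-6-q)s^2-q\ell^2s^3\,,\nonumber\\
\dot r&=p_r\left[1-(1-3q){\mathcal E}-(4-q)s\right].
\label{1pn}
\end{align}
With $a_n=\bm a\cdot\bm n$ and $a_p=\bm a\cdot\bm p$, the spin-squared Hamiltonian of Ref. \cite{SHS} becomes, in the center-of-mass frame,
\beq\label{HSS}
\hat H_{\rm SS}=\frac{3a_n^2-a^2}{2r^3}\left[1+\frac32(1-q)\bm p^2\right]
+\frac{3q}{4r^3}\left[p_r^2(5a_n^2-a^2)-2p_ra_na_p\right]
+\frac{(5+q)a^2-(9+5q)a_n^2}{2r^4}\,.
\eeq

For the cubic terms we use the Hamiltonian of Vines and Steinhoff \cite{VS}, which holds at leading PN order for each power of the spin and for any orientation. With one spinning body, and with the masses restored, it is
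\beq\label{HVS}
H=M+\frac{\bm P^2}{2\mu}-\mu M\Phi+\frac{2M\Phi\,\bm a\cdot\bm L}{r^2+a^2}+\frac{m_1}{2}(\bm P\times\bm a)\cdot\bm\nabla\Phi\,,\qquad
\Phi={\rm Re}\,\frac1{r-ia\cos\theta}\,.
\eeq
Here $\bm R$ is the canonical position and $\bm L=\bm R\times\bm P$. The spheroidal coordinates $(r,\theta)$ are defined by $(\bm R-i\bm a)^2=(r-ia\cos\theta)^2$.

\subsection{Computing the redshift invariant}

\emph{Quadratic terms.} The average of Eq. \eqref{HSS} over $\psi$ has the form $a^2(\xi^2f_2+\zeta f_3)$. Both functions are of the type $Y=(k_0+k_1\bm p^2+k_2p_r^2)s^3+k_3s^4$, with
\beq
(k_0,k_1,k_2,k_3)=
\begin{cases}
\left(-\frac12,\,-\frac34(1-q),\,-\frac34q,\,\frac12(5+q)\right)&\text{for }f_2\,,\\[2pt]
\left(\frac14,\,\frac38(1-q),\,\frac38q,\,\frac14(1-3q)\right)&\text{for }f_3\,.
\end{cases}
\eeq
Such a term changes the radial action by $-\oint Y\,dr/(2\pi\dot r)$. Using Eq. \eqref{1pn} and integrals of the type \eqref{moments}, this change is
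\beq\label{dj}
-\frac{k_0}{\ell^3}-\frac{\mathcal E}{\ell^3}\left[\left(9-\frac{13}2q\right)k_0+4k_1+k_2+k_3\right]
-\frac1{\ell^5}\left[\left(15-\frac{15}4q\right)k_0+3k_1+\frac{k_2}2+\frac{3k_3}2\right].
\eeq
The contribution of $f_3$ to $\tilde\jmath_r$ is then
\beq\label{djpar}
-a^2\zeta\left[\frac1{4\ell^3}+\left(4-\frac72q\right)\frac{\mathcal E}{\ell^3}+\left(\frac{21}4-3q\right)\frac1{\ell^5}\right].
\eeq
For $q=0$ and $\xi=0$ this agrees with $j^{(2)}$ in Eq. \eqref{jr}. Returning to the units $m_2=1$ multiplies it by $M^{-2}=1-2q$. Moreover ${\mathcal E}=\gamma-1$ at this accuracy. Equation \eqref{defV} then gives
\beq\label{Z}
Z=-\frac{2+23A}{2\ell^3}-\frac{27}{\ell^5}+O(\ell^{-7})\,.
\eeq

\emph{Cubic terms at fixed spin.} Without its last term, Eq. \eqref{HVS} is the weak-field Hamiltonian of a particle $\mu$ around a Kerr black hole of mass $M$. Its radial action is $j_r$ with $a$ replaced by $a/M$, which contributes $2a\,\partial_aj_r$ to ${\mathcal V}_{\rm fix}$.

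The last term equals $-\frac12q^2a\ell_z\,{\rm Re}\,(r-ia\cos\theta)^{-3}$. It must be averaged over the Newtonian motion, for which $dt=\Sigma\,d\lambda$ and $K$ is replaced by $a^2$ in ${\mathcal R}$. One has $\Sigma\,{\rm Re}\,(r-ia\cos\theta)^{-3}=s-5a^2s^3\cos^2\theta+O(a^4)$ and $\av{\cos^2\theta}_\lambda=\zeta/2+O(a^2)$. With Eqs. \eqref{polar} and \eqref{moments}, the contribution to ${\mathcal V}_{\rm fix}$ is
\beq
-\frac{a\ell_z}{\Upsilon_r}\av{s-5a^2s^3\cos^2\theta}_\lambda
=-\frac{a\xi}{\ell^2}-a^3\xi\left[\left(3-\frac{27}4\zeta\right)\frac{A}{\ell^4}+\left(\frac{15}2-15\zeta\right)\frac1{\ell^6}\right].
\eeq
Adding $2a\,j^{(1)}+6a^3j^{(3)}$, the leading odd terms are
\beq\label{Vodd}
{\mathcal V}_{\rm fix}^{\rm odd}=-\frac{5a\xi}{\ell^2}+a^3\xi\left[\left(-21+\frac{171}4\zeta\right)\frac A{\ell^4}+\left(-\frac{135}2+120\zeta\right)\frac1{\ell^6}\right].
\eeq

\emph{Cubic recoil.} The last term of Eq. \eqref{rec} now matters. It depends on the gauge, and must be computed with Eq. \eqref{HVS}. At leading PN order both of its factors are linear in the quadrupole potential $a^2(3\sin^2\iota\sin^2\psi-1)/(2R^3)$. On a Kepler ellipse with true anomaly $f$, $\psi=f+\omega$ and $e^2=1+A\ell^2$, Hamilton's equations give
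\beq
\frac{d|\bl|}{df}=-\frac{3a^2\zeta}{2\ell^3}\sum_{k=1}^3g_k\sin(kf+2\omega)\,,\qquad
\frac{d\varpi}{df}=\frac{3a^2\xi}{2\ell^4}\left[\sum_{k=1}^3g_k\cos(kf+2\omega)-1-e\cos f\right],
\eeq
with $g_2=1$ and $g_1=g_3=e/2$. We integrate the first equation and average over one period and over $\omega$. The integration constant has zero mean in $\omega$ and drops out, leaving
\beq\label{X}
\av{(|\bl|^2-\ell^2)\,\dot\varpi}=\Omega_r\,\frac{9a^4\xi\zeta}{4\ell^6}\sum_{k=1}^3\frac{g_k^2}{k}=\Omega_r\,\frac{3a^4\xi\zeta\,(5+2A\ell^2)}{8\ell^6}\,.
\eeq

Collecting Eqs. \eqref{jr}, \eqref{second}, \eqref{Z}, \eqref{Vodd} and \eqref{X}, we obtain ${\mathcal V}={\mathcal V}_{\rm eq}(E,\ell;a\xi)+(1-\xi^2){\mathcal Y}$, with
\begin{align}
{\mathcal Y}={}&-E\left[\frac{2+5A}{\ell}+\frac{21(2+9A)}{2\ell^3}+\frac{495}{2\ell^5}\right]
+a\xi\left[\frac{24+240A+255A^2}{16\ell^2}+\frac{105(1+9A)}{2\ell^4}+\frac{17325}{16\ell^6}\right]\nonumber\\
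&-a^2\left[\frac{2+(17+36\xi^2)A}{2\ell^3}+\frac{39+105\xi^2}{2\ell^5}\right]
+a^3\xi\left[\frac{(141+75\xi^2)A}{8\ell^4}+\frac{705+315\xi^2}{16\ell^6}\right]+O(\ell^{-7})\,.
\label{Y}
\end{align}

It remains to pass to the variables $(u,e,x)$. For the equatorial orbit with spin $\alpha$, Eqs. \eqref{roots}, \eqref{freq} and \eqref{jr} give, with $n=4-\varepsilon$ and relative errors $O(u^3)$,
\begin{align}
u\ell^2&=1+nu-2n\alpha u^{3/2}+\left[n^2+(n-\varepsilon)\alpha^2\right]u^2-n(3n-\varepsilon)\alpha u^{5/2}\,,\nonumber\\
-\frac{A}{\varepsilon u}&=1-\varepsilon u+2\varepsilon\alpha u^{3/2}-\varepsilon(n+\alpha^2)u^2+\varepsilon(3n-\varepsilon)\alpha u^{5/2}\,,\nonumber\\
\frac{\Omega_r}{(\varepsilon u)^{3/2}}&=1-3\varepsilon u+3\varepsilon\alpha u^{3/2}-\left(6\varepsilon+\tfrac{15}2\varepsilon^{3/2}-9\varepsilon^2+\tfrac32\varepsilon\alpha^2\right)u^2+\left(18\varepsilon+12\varepsilon^{3/2}-15\varepsilon^2\right)\alpha u^{5/2}\,.
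\label{eqexp}
\end{align}
For the inclined orbit with the same $(u,e,\alpha)$, linearizing Eq. \eqref{roots} in $\beta$ shows that $\bar\ell^2$ changes by $-\varepsilon\beta u$ and $\tilde K$ by $\beta[-4u+(8-\varepsilon)\alpha u^{3/2}]$. Also $\ell^2=\bar\ell^2-\beta A/2$, by Eq. \eqref{polar}. Therefore
\beq\label{shifts}
\frac{\ell}{\ell_{\rm eq}}=\frac{\xi}{x}=1-\frac{\varepsilon\beta u^2}{4}+O(u^3)\,,\qquad
A_{\rm eq}-A=\beta\varepsilon^2\left[4u^4-(8-\varepsilon)\alpha u^{9/2}\right]+O(u^5)\,,
\eeq
while $\Omega_r$ changes only at relative order $u^3$.

The spin-independent part of ${\mathcal V}_{\rm eq}$ is $O(\ell^{-3})$, because the 1PN radial action does not depend on $q$ at fixed $\gamma$ \cite{EOB}. Hence ${\mathcal V}_{\rm eq}=-5a\xi/\ell^2+O(\ell^{-3})$, and only the displayed term is affected by the shifts \eqref{shifts} at our accuracy. Equation \eqref{defV} then gives
\beq
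\delta z-\delta z_{\rm eq}=A_{\rm eq}-A-\frac54\varepsilon^{5/2}\alpha\beta u^{9/2}+(1-x^2)\left(1+\frac12\varepsilon\alpha^2u^2\right)\Omega_r{\mathcal Y}+O(u^5)\,.
\eeq
Substituting Eqs. \eqref{Y}--\eqref{shifts}, we arrive at
\begin{align}
\delta z(u,e,x,a)={}&\delta z_{\rm eq}(u,e,ax)+(1-x^2)\,\varepsilon^{3/2}\Big[C_2u^2+C_{2.5}u^{5/2}+C_3u^3\nonumber\\
&+C_{3.5}u^{7/2}+C_4u^4+C_{4.5}u^{9/2}+O(u^5)\Big]\,,
\label{final}
\end{align}
with
\begin{align}
C_2={}&-2\,,\qquad C_{2.5}=\frac32ax\,,\qquad C_3=-17+11\varepsilon-a^2\,,\qquad C_{3.5}=\left(\frac{77}2-22\varepsilon\right)ax\,,\nonumber\\
C_4={}&-\frac{235}2+\frac{245}2\varepsilon+15\varepsilon^{3/2}-38\varepsilon^2
+a^2\left[-\frac{27}2+4\varepsilon^{1/2}+\frac{19}2\varepsilon-\left(\frac{73}2-20\varepsilon\right)x^2\right],\nonumber\\
C_{4.5}={}&ax\left(\frac{6573}{16}-428\varepsilon-\frac{141}4\varepsilon^{3/2}+\frac{1823}{16}\varepsilon^2\right)\nonumber\\
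&+a^3x\left[\frac{513}{16}-8\varepsilon^{1/2}-\frac{37}2\varepsilon+\varepsilon^{3/2}+\left(\frac{219}{16}-\frac{33}4\varepsilon\right)x^2\right].
\label{coeffs}
\end{align}
These coefficients are exact in eccentricity, inclination and spin. The terms of order $a^0$ and $a^1$ also follow from Eq. \eqref{Omegan} by direct integration over $\chi$, which checks the corresponding terms of Eq. \eqref{jr}.

The same steps can be tested on equatorial orbits. We insert $f_2$ in Eq. \eqref{dj}, and add the second-order effect of the spin-orbit coupling, $(2-q/2)^2(15+6{\mathcal E}\ell^2)/(4\ell^5)$. This gives the term $\alpha^2[(2+31A)/\ell^3+108/\ell^5]$ in ${\mathcal V}_{\rm eq}$. Together with Eq. \eqref{Vodd}, it yields
\begin{align}
\delta z_{\rm eq}^{(a^1)}&=(2\varepsilon^2-5\varepsilon^{3/2})u^{5/2}+O(u^{7/2})\,,\nonumber\\
\delta z_{\rm eq}^{(a^2)}&=(2\varepsilon^{3/2}-\varepsilon^2)u^3+(56\varepsilon^{3/2}-12\varepsilon^2-39\varepsilon^{5/2}+5\varepsilon^3)u^4+O(u^5)\,.
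\end{align}
For small $e$ the three coefficients are $-3+\frac72e^2+\frac18e^4$, $1-e^2-\frac14e^4$ and $10+\frac{45}2e^2-\frac{393}8e^4$. They agree with Ref. \cite{BG}.

\subsection{Spherical limit}

For $e=0$ the integrands in Eq. \eqref{quad} are constant. With $D=1-3u+2\alpha u^{3/2}$ one finds, up to $O(a^2)$,
\beq
\ell^2=\frac{1-4\alpha u^{3/2}}{uD}\,,\qquad U_0^2=\frac{1+2\alpha u^{3/2}}{D}\,,\qquad \frac{\Omega_n}{a}=2u^3-\frac32\alpha u^{7/2}\,.
\eeq
The functions in Eq. \eqref{decomp} are then
\beq\label{sph}
{\mathcal A}_0=\frac{2u^2}{(1-3u)^2}\,,\qquad
{\mathcal B}_0=-\frac{3u^{5/2}(1+5u-8u^2)}{2(1-3u)^3}\,.
\eeq
The new term is not small. For a polar orbit at $r=10\,m_2$ around a slowly rotating black hole it adds $2/49\simeq0.041$ to the Schwarzschild value $\delta U\simeq-0.129$ \cite{Det}.

For arbitrary spin, Eq. \eqref{final} reduces to
\begin{align}
\delta z=\delta z_{\rm eq}(u,0,\alpha)+(1-x^2)\bigg[&-2u^2+\frac32\alpha u^{5/2}-(6+a^2)u^3+\frac{33}2\alpha u^{7/2}-\left(18+\frac{33}2\alpha^2\right)u^4\nonumber\\
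&+\alpha\left(\frac{123}2+\frac{105}{16}a^2+\frac{87}{16}\alpha^2\right)u^{9/2}+O(u^5)\bigg]\,,
\end{align}
which is consistent with Eq. \eqref{sph}. Finally, for circular equatorial orbits our expressions for ${\mathcal V}_{\rm eq}$ give the cubic term $-3a^3u^{9/2}$ in $\delta z_{\rm eq}$. In terms of $y=\Omega_\phi^{2/3}$, this corresponds to $+a^3y^{9/2}$ in $\delta U$, in agreement with Refs. \cite{BDG15,KOW16}.

\section{Concluding remarks}

Analytical GSF results for the DBS redshift in a Kerr spacetime were so far confined to the equatorial plane. We have removed this restriction through first order in the spin, at all PN orders and for any eccentricity, so that the 8.5PN linear-in-spin coefficients of Ref. \cite{BG} now apply to generic orbits. We have also obtained the complete dependence on the inclination through 3.5PN. Its leading term comes from the precession of the black hole's spin, and enters at 1PN order.

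The equatorial function is an input of our formulas, and we have not raised its PN order. At second order in the spin our accuracy is lower than the one available for equatorial orbits. By Eq. \eqref{second}, closing this gap requires only the function $Z$. Its next order can be extracted from the Hamiltonian of Ref. \cite{LS}, and higher orders from a GSF computation at a single inclination.

We have not compared our formulas with the numerical data of Refs. \cite{Nasipak,CDW}. Equation \eqref{main} predicts such data at small spin, and the averaged Hamiltonian $\delta z/2$ can be used directly in waveform models for precessing inspirals.

\begin{thebibliography}{99}
\bibitem{BP} L. Barack and A. Pound, Rep. Prog. Phys. {\bf 82}, 016904 (2019).
\bibitem{Det} S. Detweiler, Phys. Rev. D {\bf 77}, 124026 (2008).
\bibitem{BD} D. Bini and T. Damour, Phys. Rev. D {\bf 87}, 121501 (2013).
\bibitem{KOW15} C. Kavanagh, A. C. Ottewill and B. Wardell, Phys. Rev. D {\bf 92}, 084025 (2015).
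\bibitem{SFK} A. G. Shah, J. L. Friedman and T. S. Keidl, Phys. Rev. D {\bf 86}, 084059 (2012).
\bibitem{BDG15} D. Bini, T. Damour and A. Geralico, arXiv:1510.06230.
\bibitem{KOW16} C. Kavanagh, A. C. Ottewill and B. Wardell, arXiv:1601.03394.
\bibitem{Fujita} R. Fujita, S. Isoyama, A. Le Tiec, H. Nakano, N. Sago and T. Tanaka, Class. Quantum Grav. {\bf 34}, 134001 (2017).
\bibitem{Lewis} J. Lewis, T. Kakehi, A. Pound and T. Tanaka, arXiv:2507.08081.
\bibitem{EOB} A. Buonanno and T. Damour, Phys. Rev. D {\bf 59}, 084006 (1999).
\bibitem{BS} L. Barack and N. Sago, arXiv:1101.3331.
\bibitem{ME} C. Munna and C. R. Evans, arXiv:2203.13832.
\bibitem{vdMS} M. van de Meent and A. G. Shah, arXiv:1506.04755.
\bibitem{BDG16} D. Bini, T. Damour and A. Geralico, arXiv:1602.08282.
\bibitem{BG} D. Bini and A. Geralico, arXiv:1907.11080.
\bibitem{Munna} C. Munna, arXiv:2307.11158.
\bibitem{TS} D. Trestini and J. Steinhoff, arXiv:2608.31072.
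\bibitem{Nasipak} Z. Nasipak, arXiv:2507.07746.
\bibitem{CDW} K. Cunningham, S. R. Dolan and B. Wardell, arXiv:2612.31488.
\bibitem{Antonelli} A. Antonelli, C. Kavanagh, M. Khalil, J. Steinhoff and J. Vines, Phys. Rev. Lett. {\bf 125}, 011103 (2020).
\bibitem{BOC} B. M. Barker and R. F. O'Connell, Phys. Rev. D {\bf 12}, 329 (1975).
\bibitem{DS} T. Damour and G. Sch\"afer, Nuovo Cimento B {\bf 101}, 127 (1988).
\bibitem{Tanay} S. Tanay, L. C. Stein and J. T. G\'alvez Ghersi, Phys. Rev. D {\bf 103}, 064066 (2021).
\bibitem{Schmidt} W. Schmidt, Class. Quantum Grav. {\bf 19}, 2743 (2002).
\bibitem{Mino} Y. Mino, Phys. Rev. D {\bf 67}, 084027 (2003).
\bibitem{Witzany} V. Witzany, V. Skoup\'y, L. C. Stein and S. Tanay, Phys. Rev. D {\bf 111}, 044032 (2025).
\bibitem{Merlin} C. Merlin, A. Ori, L. Barack, A. Pound and M. van de Meent, Phys. Rev. D {\bf 94}, 104066 (2016).
\bibitem{vdM17} M. van de Meent, Class. Quantum Grav. {\bf 34}, 124003 (2017).
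\bibitem{BBL} L. Blanchet, A. Buonanno and A. Le Tiec, Phys. Rev. D {\bf 87}, 024030 (2013).
\bibitem{LT} A. Le Tiec, Phys. Rev. D {\bf 92}, 084021 (2015).
\bibitem{BLT} L. Blanchet and A. Le Tiec, Class. Quantum Grav. {\bf 34}, 164001 (2017).
\bibitem{DJS} T. Damour, P. Jaranowski and G. Sch\"afer, Phys. Rev. D {\bf 89}, 064058 (2014).
\bibitem{Percival} I. C. Percival, J. Phys. A {\bf 12}, L57 (1979).
\bibitem{Zerilli} F. J. Zerilli, Phys. Rev. D {\bf 2}, 2141 (1970).
\bibitem{SHS} J. Steinhoff, S. Hergt and G. Sch\"afer, Phys. Rev. D {\bf 78}, 101503 (2008).
\bibitem{VS} J. Vines and J. Steinhoff, Phys. Rev. D {\bf 97}, 064010 (2018).
\bibitem{LS} M. Levi and J. Steinhoff, arXiv:1607.04252.
\end{thebibliography}

\end{document}
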